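\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Rational points over large $\mathrm{NSOP}_3$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sop}{\mathrm{SOP}}
\newcommand{\nsop}{\mathrm{NSOP}}
\newcommand{\pac}{\mathrm{PAC}}
\newcommand{\kalg}{K^{\mathrm{alg}}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\meno}{\medskip\noindent}

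\begin{document}

\begin{abstract}
Let $K$ be a large field whose first order theory does not have the strong order property $\sop_3$.
This covers simple and $\nsop_1$ theories, and places no bound on the Galois group of $K$.
We prove that every separably rationally connected $K$-variety has a $K$-point.
In characteristic zero it follows that $K$ is $C_1$, as predicted for simple $K$ by the conjecture that large simple fields are $\pac$.
The proof rests on a statement about arbitrary large fields: a separably rationally connected variety without rational points gives rise to an \'etale open neighbourhood of zero that contains no three elements with product one.
\end{abstract}

\maketitle

\section{Introduction}

We fix a field $K$.
Following Pop~\cite{Pop}, we call $K$ \textbf{large} if every $K$-curve with a smooth $K$-point has infinitely many $K$-points.
It is \textbf{pseudo algebraically closed} ($\pac$) if every geometrically integral $K$-variety has a $K$-point, and \textbf{bounded} if it has finitely many separable extensions of each degree.
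Bounded $\pac$ fields are large and have simple theory.
The starting point of this paper is the following converse, considered by Pillay and Walsberg~\cite{PW}.

\begin{conjecture}\label{conj}
A large field with simple theory is bounded and $\pac$.
\end{conjecture}

Boundedness is proved in \cite{PW}, and was extended to large rosy fields by Kaplan, Matthews, and Walsberg~\cite{KMW}.
What is left is to produce rational points, and here much less is known.
It is shown in \cite{PW} that over a large simple field conics have points in characteristic not two, and that Severi--Brauer varieties have points when the field is perfect.
These results adapt the work of Pillay, Scanlon, and Wagner on supersimple fields~\cite{PSW}.
Over supersimple fields one also has points on elliptic and hyperelliptic curves with generic moduli, by Martin-Pizarro and Pillay~\cite{MPP}.
In each case one solves an equation of a special shape, using generic types and cosets of groups of powers.

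\meno
We produce points on all rationally connected varieties, under a hypothesis much weaker than simplicity.
A smooth, geometrically integral, quasi-projective $K$-variety $X$ is \textbf{separably rationally connected} if there is a morphism $g\colon \Pp^1_{\kalg}\to X_{\kalg}$ such that the pullback $g^*T_X$ of the tangent bundle is ample.
For projective $X$ this is the usual notion, and in characteristic zero it says that two general geometric points lie on a rational curve~\cite[IV.3]{Kol96}.
Smooth projective geometrically rational varieties are examples in every characteristic.
Smooth Fano varieties are examples in characteristic zero~\cite{Cam,KMM}.
The class $\nsop_3$ is defined in Section~\ref{section:sop}.
It contains all simple theories and all $\nsop_1$ theories.

\begin{theorem}\label{thm:main}
Suppose that $K$ is large and $\nsop_3$, and let $X$ be a separably rationally connected $K$-variety.
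Then $X$ has a $K$-point, and in fact $X(K)$ is Zariski dense in $X$.
\end{theorem}

The field in Theorem~\ref{thm:main} may be imperfect, and it may be unbounded.
The latter case does occur, since $\omega$-free $\pac$ fields of characteristic zero are $\nsop_1$~\cite{CR}.
So the theorem cannot be reached through finiteness properties of the Galois group.
It contains the results of \cite{PW} on conics and Severi--Brauer varieties.
We have not found the next case, that of cubic surfaces, in the literature even for simple $K$.

\meno
Recall that $K$ is $\boldsymbol{C_1}$ if every form of degree $d\ge 1$ over $K$ in more than $d$ variables has a non-trivial zero in $K$.
Koll\'ar proved that $\pac$ fields of characteristic zero are $C_1$~\cite{Kol07}, so Conjecture~\ref{conj} predicts the same for large simple fields.
Combining Theorem~\ref{thm:main} with a theorem of Hogadi and Xu~\cite{HX}, we confirm this prediction.

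\begin{theorem}\label{thm:c1}
Suppose that $K$ is large, $\nsop_3$, and of characteristic zero.
\begin{enumerate}
\item $K$ is $C_1$.
\item Let $V\to W$ be a proper dominant morphism of integral $K$-varieties, with $W$ smooth and with geometrically rationally connected generic fibre.
Then $V(K)\to W(K)$ is surjective.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:c1} is not a consequence of the Galois-theoretic results of \cite{PW}.
An example of Ax, recalled in Section~\ref{section:limits}, is a large bounded field with projective Galois group that is not $C_1$.

\meno
In positive characteristic we obtain the $C_1$ property asymptotically.
Over perfect fields we can also replace $\Pp^1$ in Theorem~\ref{thm:main} by a curve of any genus.
Varieties containing such curves are studied by Gounelas~\cite{Gou}.

\begin{theorem}\label{thm:charp}
Suppose that $K$ is large, $\nsop_3$, and of characteristic $p>0$.
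\begin{enumerate}
\item For each $d\ge1$ there is a number $p_0(d)$, independent of $K$, such that if $p>p_0(d)$ then every form of degree $d$ over $K$ in more than $d$ variables has a non-trivial zero in $K$.
\item Suppose that $K$ is perfect.
Let $X$ be a smooth, geometrically integral, quasi-projective $K$-variety.
Suppose that there are a smooth connected projective $\kalg$-curve $C$ and a morphism $\gamma\colon C\to X_{\kalg}$ with $\gamma^*T_X$ ample.
Then $X(K)$ is Zariski dense in $X$.
\end{enumerate}
\end{theorem}

All of these results pass through one condition on fields.
An \textbf{EE set} is a subset of $K$ of the form $\pi(V(K))$, where $V$ is a $K$-variety and $\pi\colon V\to\Aa^1$ is \'etale.
These sets form a basis for the \'etale open topology of Johnson, Tran, Walsberg, and Ye~\cite{JTWY}.
We say that $K$ \textbf{closes triangles} if every EE set containing $0$ has elements $u_1,u_2,u_3$ with $u_1u_2u_3=1$.
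A non-trivially valued Henselian field which is not separably closed fails this condition, as its maximal ideal contains an EE neighbourhood of $0$.
We will see that large $\nsop_3$ fields close triangles.
The main work is in the following theorem, which involves no model theory.

\begin{theorem}\label{thm:triangle}
If $K$ closes triangles then every separably rationally connected $K$-variety has a Zariski dense set of $K$-points.
\end{theorem}

We describe the proof.
Let $X$ be separably rationally connected.
For suitable irreducible polynomials $P,Q\in K[t]$ we consider the curves
\[
Y_s\colon\quad P(x)\,Q(y)=s\,xy
\]
in $\Pp^1\times\Pp^1$.
The curve $Y_0$ is a grid of lines, and in general it has no $K$-point.
We construct a $K$-morphism $Y_0\to X$ that deforms along the family, so that $Y_s$ maps to $X$ for all $s$ in an EE neighbourhood of $0$.
The equation of $Y_s$ says that the product of $x/P(x)$, $y/Q(y)$, and $s$ is $1$.
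Each of the three factors ranges over an EE neighbourhood of $0$.
Closing a triangle therefore gives a $K$-point on some $Y_s$ that maps to $X$.

\meno
Two ingredients come from earlier work.
Smoothing Galois-stable nodal curves over large fields is a technique of Koll\'ar~\cite{Kol99}, also used by Colliot-Th\'el\`ene~\cite{CT}.
There one starts from a rational point and constructs a rational curve.
Here there is no rational point to start from, and we prescribe a family of curves in which the variables separate.
The construction of long chains from an EE neighbourhood of $0$ is taken from Dittmann's appendix to \cite{PW}, where it is applied to valuations.

\meno
We do not prove Conjecture~\ref{conj}.
In particular our method does not show that an arbitrary curve of positive genus has a point.

\section{Large fields and \'etale images}

\subsection{Algebraic conventions}
A \textbf{$K$-variety} is a reduced separated scheme of finite type over $K$.
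Products and morphisms are over $K$ unless we say otherwise, and $X_L$ is the base change of $X$ to a field extension $L$.
We use without comment that a nonempty smooth $K$-variety has a point over a finite separable extension of $K$.
Fact~\ref{fact:dense} is one of the equivalent definitions of largeness in \cite{Pop}.

\begin{fact}\label{fact:dense}
If $K$ is large and $V$ is a smooth irreducible $K$-variety with a $K$-point, then $V(K)$ is Zariski dense in $V$.
\end{fact}

\subsection{EE sets}
The next lemma collects standard properties of EE sets, see \cite{JTWY} and \cite[Section 2]{PW}.
For $h,k\in K[x,y]$ we let
\[
U_{h,k}=\Bigl\{a\in K : \text{there is $b\in K$ with } h(a,b)=0 \text{ and } k(a,b)\,\frac{\partial h}{\partial y}(a,b)\ne0\Bigr\}.
\]

\begin{lemma}\label{lem:ee}\quad
\begin{enumerate}
\item EE sets are closed under finite intersections and under preimages by polynomial maps $K\to K$.
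\item If $K$ is large then every nonempty EE set is infinite. Otherwise $\{0\}$ is an EE set.
\item Let $M$ be a scheme locally of finite type over $K$ and let $\pi\colon M\to\Aa^1$ be smooth at $m\in M(K)$.
Then there is an EE set $U$ with $\pi(m)\in U\subseteq\pi(M(K))$.
\item Each $U_{h,k}$ is an EE set.
If $U$ is an EE set containing $0$ then $0\in U_{h,k}\subseteq U$ for some $h,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take fibre products over $\Aa^1$.
The first claim of (2) holds by Fact~\ref{fact:dense}, as \'etale morphisms have finite fibres.
If $K$ is not large, there is a smooth curve with exactly one $K$-point.
After shrinking it, a local parameter at that point is an \'etale morphism to $\Aa^1$, and the corresponding EE set is $\{0\}$.

For (3), some affine neighbourhood of $m$ has an \'etale morphism to $\Aa^1\times\Aa^r$ whose first component is $\pi$.
Let $(\pi(m),c)$ be the image of $m$, and let $V$ be the preimage of $\Aa^1\times\{c\}$.
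Then $\pi$ is \'etale on $V$, and we take $U=\pi(V(K))$.
Finally, (4) follows from the Jacobian criterion and the fact that an \'etale morphism is locally standard \'etale.
\end{proof}

\subsection{Spaces of morphisms}
We need Grothendieck's scheme of morphisms and its infinitesimal theory.
See \cite[I.1.10, I.2, II.1]{Kol96} and \cite[Expos\'e III, \S5]{SGA1}.

\begin{fact}\label{fact:hom}
Let $S$ be a $K$-variety, $Y\to S$ a flat projective morphism, and $X$ a smooth quasi-projective $K$-variety.
There is a scheme $\Hom_S(Y,X)$, locally of finite type over $S$, whose points over an $S$-scheme $T$ are the $K$-morphisms $Y\times_ST\to X$.

Let $Z\subseteq Y$ be a closed subscheme which is flat over $S$, with ideal sheaf $I$.
The points $\varphi\colon Y_s\to X$ satisfying
\[
H^1(Y_s,\varphi^*T_X\otimes I_s)=0
\]
form an open subscheme of $\Hom_S(Y,X)$, on which the restriction morphism to $\Hom_S(Z,X)$ is smooth.
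In particular, taking $Z=\emptyset$, the morphism $\Hom_S(Y,X)\to S$ is smooth at $\varphi$ whenever $H^1(Y_s,\varphi^*T_X)=0$.
\end{fact}

We omit $S$ from the notation when $S=\Spec K$.
If $Z$ is finite \'etale over $K$ of degree $m$, then $\Hom(Z,X)$ is the Weil restriction $\Res_{Z/K}X$, which becomes isomorphic to $X^m$ over $\kalg$.

\section{Fields without $\sop_3$}\label{section:sop}

A theory has $\sop_3$ if there is a formula $\psi(x,y)$, with $x$ and $y$ tuples of the same length, satisfying two conditions.
\begin{enumerate}
\item In some model there is a sequence $(a_i)_{i<\omega}$ such that $\psi(a_i,a_j)$ holds whenever $i<j$.
\item The formula $\psi(x,y)\wedge\psi(y,z)\wedge\psi(z,x)$ is inconsistent with the theory.
\end{enumerate}
Otherwise the theory is $\nsop_3$.
We apply these terms to a field when they apply to its complete theory.
The definition is due to Shelah, who showed that simple theories are $\nsop_3$~\cite[Definition 2.5, Claim 2.7]{She}.
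More generally $\nsop_1$ theories are $\nsop_3$~\cite{DS}.

\meno
For a complete theory it does no harm to allow parameters in $\psi$.
Indeed, suppose that $\psi(x,y;c)$ satisfies (1) and (2), and let $\chi(w)$ say that $\psi(x,y;w)$ has no cycle of length three.
Then the formula $(w=w')\wedge\chi(w)\wedge\psi(x,y;w)$, in the tuples $(x,w)$ and $(y,w')$, satisfies (1) and (2) and has no parameters.

\begin{proposition}\label{prop:sop}
If $K$ is large and $\nsop_3$ then $K$ closes triangles.
\end{proposition}

\begin{proof}
Suppose that $U$ is an EE set which contains $0$ and has no three elements with product $1$.
The set $U$ is existentially definable with parameters.
Let $\psi(x,y)$ be the formula
\[
(x\ne0)\wedge(y/x\in U).
\]
If $\psi(a,b)$, $\psi(b,c)$, and $\psi(c,a)$ hold, then $b/a$, $c/b$, and $a/c$ are elements of $U$ with product $1$.
So (2) holds.

For (1) we argue as in the appendix to \cite{PW}.
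Fix $n\ge1$.
By Lemma~\ref{lem:ee}(1),
\[
\{a\in K: a,a^2,\ldots,a^n\in U\}
\]
is an EE set, and it contains $0$.
As $K$ is large, it contains some $a\ne0$.
Then $\psi(a^i,a^j)$ holds for $0\le i<j\le n$.
By compactness there is an infinite such sequence in an elementary extension of $K$.
Hence $K$ has $\sop_3$.
\end{proof}

Only an existential formula was used.
We also record the following for later use.

\begin{lemma}\label{lem:elementary}
The fields that close triangles form an elementary class, and they are all large.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ee}(4) it suffices to test the condition on the sets $U_{h,k}$.
For $h,k$ of bounded degree this is expressed by one sentence in the language of rings.
If $K$ is not large, the EE set $\{0\}$ shows that $K$ does not close triangles.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove a statement that will give both Theorem~\ref{thm:triangle} and Theorem~\ref{thm:charp}(2).
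For the former only the case $D=\Pp^1$ is needed.

\begin{proposition}\label{prop:grid}
Suppose that $K$ is large and $X$ is a smooth, geometrically integral, quasi-projective $K$-variety.
Let $D$ be a smooth, geometrically integral, projective $K$-curve, let $f\colon D\to\Pp^1$ be a morphism, and let $Z$ be the scheme-theoretic fibre $f^{-1}(\infty)$.
Assume the following.
\begin{enumerate}
\item[(a)] There is $w\in D(K)$ such that $f(w)=0$ and $f$ is \'etale at $w$.
\item[(b)] $Z$ is \'etale over $K$, and there is a $K$-morphism $Z\to X$.
\item[(c)] There is a morphism $g_0\colon D_{\kalg}\to X_{\kalg}$ with $H^1(D_{\kalg},g_0^*T_X(-Z))=0$.
\end{enumerate}
Then there is an EE set $U$ containing $0$ with the following property: if $U$ has three elements with product $1$, then $X(K)\ne\emptyset$.
\end{proposition}

We keep these hypotheses until the proposition is proved.
The first step is to find a map from $D$ to $X$ that is defined over an extension of $K$, but whose restriction to $Z$ is defined over $K$.

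\begin{claim}\label{claim:interpolate}
There are a $K$-morphism $\xi\colon Z\to X$, a finite separable extension $L'/K$, and an $L'$-morphism $g\colon D_{L'}\to X_{L'}$ such that
\[
g|_{Z_{L'}}=\xi_{L'}\qquad\text{and}\qquad H^1(D_{L'},g^*T_X(-Z))=0.
\]
\end{claim}

\begin{proof}
Let $H\subseteq\Hom(D,X)$ be the open subscheme of maps $g$ with $H^1(g^*T_X(-Z))=0$.
It is nonempty by (c).
By Fact~\ref{fact:hom} the restriction morphism $\rho\colon H\to\Hom(Z,X)$ is smooth, so its image is a nonempty open set.
The variety $\Hom(Z,X)=\Res_{Z/K}X$ is smooth and geometrically integral, and it has a $K$-point by (b).
By Fact~\ref{fact:dense} the image of $\rho$ contains a $K$-point $\xi$.
The fibre $\rho^{-1}(\xi)$ is a nonempty smooth $K$-scheme.
So it has a point $g$ over a finite separable extension $L'$.
\end{proof}

Let $Q\in K[y]$ be the minimal polynomial of a nonzero primitive element of $L'/K$.
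Then $Q$ is separable and $Q(0)\ne0$.
Let $f'\colon\Pp^1\to\Pp^1$ be the rational function $y/Q(y)$.
It vanishes at $0$ and is \'etale there, since its derivative at $0$ is $1/Q(0)$.
As $\deg Q\ge1$ it has no pole at infinity.
So its fibre $Z'$ over $\infty$ is the zero scheme of $Q$, which we identify with $\Spec L'$.

\meno
Write $f=a_1/a_0$, where $a_0,a_1$ are sections of $f^*\Oo(1)$ without common zeros.
Write $f'=b_1/b_0$ in the same way.
The divisors of $a_0$ and $b_0$ are $Z$ and $Z'$.
Let $\Yy\subseteq D\times\Pp^1\times\Aa^1$ be the closed subscheme with equation
\begin{equation}\label{eq:family}
a_0(x)\,b_0(y)=s\,a_1(x)\,b_1(y),
\end{equation}
where $s$ is the coordinate on $\Aa^1$.
We let $Y_s\subseteq D\times\Pp^1$ be the fibre over $s$.
At the point $(w,0)$ the left side of \eqref{eq:family} is nonzero and the right side is zero, for every value of $s$.
So every fibre is an effective Cartier divisor on the geometrically integral surface $D\times\Pp^1$.
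It follows that $\Yy\to\Aa^1$ is flat, and it is clearly projective.

\begin{claim}\label{claim:special}
There is a $K$-morphism $\varphi_0\colon Y_0\to X$ with $H^1(Y_0,\varphi_0^*T_X)=0$.
\end{claim}

\begin{proof}
The divisor $Y_0$ is the sum of
\[
A=Z\times\Pp^1\qquad\text{and}\qquad B=D\times Z'=D_{L'}.
\]
These are divisors with no common component on a smooth surface, so $Y_0$ is their scheme-theoretic union.
Their scheme-theoretic intersection is $Z\times Z'=Z_{L'}$.

Define $A\to X$ to be the projection to $Z$ followed by $\xi$.
Define $B\to X$ to be $g$ followed by the projection $X_{L'}\to X$.
These are $K$-morphisms, and by Claim~\ref{claim:interpolate} they agree on $Z\times Z'$.
The union of two closed subschemes is their pushout along their intersection~\cite[Tag 0C4J]{Stacks}.
So the two maps glue to a $K$-morphism $\varphi_0\colon Y_0\to X$.

Let $E=\varphi_0^*T_X$.
The ideal sheaf of $A$ in $Y_0$ is $\Oo_B(-Z_{L'})$, so there is an exact sequence
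\[
0\longrightarrow g^*T_X(-Z)\longrightarrow E\longrightarrow E|_A\longrightarrow0,
\]
whose first term is a sheaf on $B$.
That term has vanishing $H^1$ by Claim~\ref{claim:interpolate}.
The bundle $E|_A$ is pulled back from the finite scheme $Z$.
Hence it is trivial on each component of $A$, and these components are projective lines over finite extensions of $K$.
So $H^1(A,E|_A)=0$, and therefore $H^1(Y_0,E)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
The map $\varphi_0$ is a $K$-point of $\Hom_{\Aa^1}(\Yy,X)$ lying over $0$.
By Claim~\ref{claim:special} and Fact~\ref{fact:hom}, the morphism $\Hom_{\Aa^1}(\Yy,X)\to\Aa^1$ is smooth at this point.
By Lemma~\ref{lem:ee}(3) there is an EE set $U_3$ containing $0$ such that for every $s\in U_3$ there is a $K$-morphism $\varphi_s\colon Y_s\to X$.

Let $U_1$ be the image under $f$ of the set of $K$-points of $D\setminus Z$ at which $f$ is \'etale.
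Define $U_2$ from $f'$ and $\Pp^1\setminus Z'$ in the same way.
These are EE sets, and both contain $0$.
We take $U=U_1\cap U_2\cap U_3$.

Suppose that $u_1,u_2,u_3\in U$ satisfy $u_1u_2u_3=1$.
Choose $x\in D(K)$ and $y\in\Pp^1(K)$ with $f(x)=u_1$ and $f'(y)=u_2$.
Then $u_3f(x)f'(y)=1$, which is equation \eqref{eq:family} with $s=u_3$.
So $(x,y)$ is a $K$-point of $Y_{u_3}$, and $\varphi_{u_3}(x,y)$ is a $K$-point of $X$.
\end{proof}

We now deduce Theorem~\ref{thm:triangle}.

\begin{proof}
Suppose that $K$ closes triangles and $X$ is separably rationally connected.
By Lemma~\ref{lem:elementary}, $K$ is large.
Choose a finite separable extension $L/K$ with $X(L)\ne\emptyset$.
Let $P\in K[x]$ be the minimal polynomial of a nonzero primitive element of $L/K$, and let $m=\deg P$.
We apply Proposition~\ref{prop:grid} with
\[
D=\Pp^1,\qquad f(x)=x/P(x),\qquad w=0.
\]
As for $f'$ above, condition (a) holds and $Z\cong\Spec L$.
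So (b) holds by the choice of $L$.

Let $\gamma\colon\Pp^1_{\kalg}\to X_{\kalg}$ be such that $\gamma^*T_X$ is ample.
Then $\gamma^*T_X\cong\bigoplus_i\Oo(n_i)$ with all $n_i\ge1$.
Let $g_0$ be the composite of $\gamma$ with a self-map of $\Pp^1$ of degree $m$.
We have
\[
g_0^*T_X(-Z)\cong\bigoplus_i\Oo(mn_i-m).
\]
All the degrees are non-negative, so (c) holds.
The EE set given by the proposition has three elements with product $1$, hence $X(K)\ne\emptyset$.
Zariski density follows from Fact~\ref{fact:dense}.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:triangle} and Proposition~\ref{prop:sop}.

\section{Further results and remarks}

\subsection{The $C_1$ property}
A form in many variables may define a very singular hypersurface, so Theorem~\ref{thm:main} does not apply to it directly.
The gap is bridged by Fact~\ref{fact:hx}, which is a special case of \cite[Theorem 1.2]{HX}.

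\begin{fact}\label{fact:hx}
Suppose that $K$ has characteristic zero.
Let $V\to W$ be a proper dominant morphism of integral $K$-varieties, with $W$ smooth and with geometrically rationally connected generic fibre.
Then the fibre over any $K$-point of $W$ contains a closed $K$-subvariety that is geometrically irreducible and rationally connected.
\end{fact}

Theorem~\ref{thm:c1} follows from Proposition~\ref{prop:sop} and the next proposition.
The deduction is the one in \cite[Corollary 1.5]{HX}.

\begin{proposition}\label{prop:c1}
If $K$ has characteristic zero and closes triangles, then both conclusions of Theorem~\ref{thm:c1} hold.
\end{proposition}

\begin{proof}
We begin with (2).
Fix $b\in W(K)$, and let $F$ be the subvariety of the fibre over $b$ given by Fact~\ref{fact:hx}.
By Chow's lemma and resolution of singularities there is a birational morphism $F'\to F$ with $F'$ smooth and projective.
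Then $F'$ is rationally connected, hence separably rationally connected.
By Theorem~\ref{thm:triangle} it has a $K$-point, and the image of this point in $V$ lies over $b$.

For (1) it suffices to treat nonzero forms of degree $d$ in exactly $d+1$ variables.
Let $W$ be the projective space of such forms, and let $V\subseteq\Pp^d\times W$ be the universal hypersurface.
The generic fibre of $V\to W$ is a point if $d=1$ and a smooth Fano variety if $d\ge2$.
So it is geometrically rationally connected, and we apply (2).
\end{proof}

\subsection{Positive characteristic}
We first prove Theorem~\ref{thm:charp}(1).

\begin{proof}
Suppose that no bound $p_0(d)$ exists.
Then there are large $\nsop_3$ fields $K_i$, with characteristics tending to infinity, each of which has a form of degree $d$ in $d+1$ variables without non-trivial zeros.
Each $K_i$ closes triangles by Proposition~\ref{prop:sop}.
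A non-principal ultraproduct of the $K_i$ has characteristic zero, and it closes triangles by Lemma~\ref{lem:elementary}.
By \L o\'s's theorem it is not $C_1$.
This contradicts Proposition~\ref{prop:c1}.
\end{proof}

For Theorem~\ref{thm:charp}(2) we use the Frobenius morphism to increase degrees without changing the genus.
This requires a standard consequence of ampleness.

\begin{lemma}\label{lem:ample}
Let $E$ be an ample vector bundle on a smooth connected projective curve $C$ over an algebraically closed field.
There is an integer $k\ge1$ with the following property.
If $\pi\colon C'\to C$ is a finite morphism from a smooth connected projective curve, and $N$ is a line bundle quotient of $\pi^*E$, then $k\deg N\ge\deg\pi$.
\end{lemma}

\begin{proof}
Let $\Pp(E)\to C$ be the bundle of rank one quotients of $E$, and let $F$ be a fibre.
The line bundle $\Oo_{\Pp(E)}(1)$ is ample, so $\Oo_{\Pp(E)}(k)\otimes\Oo(-F)$ is ample for some $k\ge1$.
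The quotient $N$ defines a morphism $C'\to\Pp(E)$ lifting $\pi$.
The pullback of this ample line bundle to $C'$ has degree $k\deg N-\deg\pi$.
\end{proof}

We now prove Theorem~\ref{thm:charp}(2).

\begin{proof}
By Proposition~\ref{prop:sop} and Fact~\ref{fact:dense}, it suffices to find $D$ and $f$ satisfying the hypotheses of Proposition~\ref{prop:grid}.
Choose a finite extension $L/K$ over which $C$ and $\gamma$ are defined and over which $C$ has a point.
It is separable, as $K$ is perfect.
We regard $C$ as an $L$-curve.
Note that $X(L)\ne\emptyset$.

\meno
The Weil restriction $R=\Res_{L/K}C$ is smooth, projective, and geometrically integral, and it has a $K$-point $w_0$.
As $K$ is infinite, Bertini's theorem gives a smooth geometrically integral curve $D_0\subseteq R$ through $w_0$ that is a complete intersection of very ample divisors.
(If $L=K$ we take $D_0=R$.)
A fibre of the canonical projection $R_L\to C$ is a nonzero effective divisor, so it has positive intersection number with $(D_0)_L$.
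Hence the projection restricts to a finite morphism $(D_0)_L\to C$.
Let $\gamma_0\colon(D_0)_{\kalg}\to X_{\kalg}$ be its composite with $\gamma$.
Then $E=\gamma_0^*T_X$ is ample.

\meno
Let $t\colon D_0\to\Pp^1$ be given by a local parameter at $w_0$.
It is \'etale at $w_0$, so it has only finitely many branch points.
Let $P$ be the minimal polynomial of a primitive element of $L/K$.
After translating the primitive element by an element of $K$, we may assume that no root of $P$ is zero or a branch point of $t$.
Let $f_0=t/P(t)$ and $Z_0=f_0^{-1}(\infty)$.
Then $f_0$ vanishes and is \'etale at $w_0$.
The scheme $Z_0$ is \'etale over $K$ and maps to $\Spec L$ via $t$, so it maps to $X$.

\meno
For $e\ge1$ let $(D_e,w_e,f_e,Z_e)$ be obtained from $(D_0,w_0,f_0,Z_0)$ by base change along the automorphism $a\mapsto a^{1/p^e}$ of $K$.
The curve $D_e$ has the same genus $n$ as $D_0$, and $\deg Z_e=\deg Z_0$.
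The relative Frobenius is a $K$-morphism $\pi_e\colon D_e\to D_0$ of degree $p^e$, and it maps $Z_e$ into $Z_0$.
So $D_e$ and $f_e$ satisfy (a) and (b).

\meno
We claim that $\gamma_0\circ\pi_e$ satisfies (c) when $e$ is large.
Suppose that $H^1(\pi_e^*E(-Z_e))\ne0$.
By Serre duality there is a nonzero map $\pi_e^*E\to\omega_{D_e}(Z_e)$ over $\kalg$.
Its image is a line bundle quotient of $\pi_e^*E$ of degree at most $2n-2+\deg Z_0$.
By Lemma~\ref{lem:ample},
\[
p^e\le k\,(2n-2+\deg Z_0),
\]
where $k$ depends only on $E$.
This fails for large $e$.
\end{proof}

\subsection{Galois groups do not suffice}\label{section:limits}
The following example is essentially due to Ax~\cite{Ax}.
Let $\Delta$ be the group of rationals with denominator prime to $6$, and let $\Gamma$ be the group of rationals with denominator prime to $5$.
Form the Hahn series fields
\[
K_0=\mathbb{C}((u^{\Delta})),\qquad K=K_0((t^{\Gamma})).
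\]
The field $K$ is Henselian, hence large.
Its absolute Galois group is $\Zz_2\times\Zz_3\times\Zz_5$.
So $K$ is bounded, its Galois group is projective, and every finite extension of $K$ has trivial Brauer group.

The quintic form $H(x,y)=(x^2-uy^2)(x^3-uy^3)$ has no non-trivial zero in $K_0$.
Hence the $t$-adic valuation of $H(a,b)$ lies in $5\Gamma$ for every nonzero $(a,b)\in K^2$.
It follows that
\[
\sum_{i=0}^4t^iH(x_i,y_i)
\]
is a form of degree $5$ in $10$ variables with no non-trivial zero in $K$.
Thus the conclusions of \cite{PW} about Galois groups and Brauer groups do not imply Theorem~\ref{thm:c1}, even for large fields.

\meno
Finally we indicate where the method stops.
Condition (c) of Proposition~\ref{prop:grid} is what allows us to prescribe the family $Y_s$ in advance.
It never holds when $X$ is a projective curve of positive genus.
Indeed $g_0^*T_X(-Z)$ is then a line bundle of negative degree, and $g_0$ is either non-constant, which forces $D$ to have positive genus, or constant.
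In both cases Riemann--Roch gives a nonzero $H^1$, except in the trivial situation where $D$ is rational and $Z$ is a single $K$-point, in which (b) already provides a $K$-point of $X$.
A proof of Conjecture~\ref{conj} would have to treat these curves by other means.

\end{document}
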